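\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\inv}{\mathsf{inv}}
\newcommand{\lv}{\mathsf{lv}}
\newcommand{\RTT}{\mathsf{RTT}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\h}{\widehat{h}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathbf{\Pi}}
\newcommand{\f}{\mathbf{f}}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Theta operators and trees with arbitrary tiers}
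\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{DILRV}, D'Adderio, Iraci, Le Borgne, Romero and Vanden Wyngaerd show that $\Theta_{e_{1^n}}e_1|_{t=1}$ enumerates fully tiered trees by inversions. We extend their formula to tiers of any size and to a larger family of symmetric functions, proving the three conjectures of their paper. We then show that the $t$-statistic they ask for does not exist, even for fully tiered trees, and that $\Theta_{s_\lambda}e_1$ is not always Schur positive.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{tiered tree} is a tree whose vertices carry a label and a level, which increase or decrease together along each edge. These trees come from \cite{DGGS}, and they are tied to the Kac polynomials of supernova quivers \cite{GLR}. The \emph{Theta operators} $\Theta_f$ come from \cite{DIV}, where they serve to refine the Delta conjecture.

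The two subjects meet in \cite{DILRV}, whose main result (Theorem~4.5 there) is the case $\alpha=1^n$ of the identity
\begin{equation}\label{eq:intro}
\left.\Theta_{e_\alpha}e_1\right|_{t=1}=\sum_{T\in\RTT(\alpha)}q^{\inv(T)}x^T .
\end{equation}
The sum runs over rooted tiered trees with $\alpha_i$ vertices on level $i$. The general case is Conjecture~6.1 of that paper. Its Conjecture~6.3 concerns trees with a prescribed root label, and its Conjecture~6.4 is a symmetric version of \eqref{eq:intro} for $\Xi e_\alpha\coloneqq M\Delta_{e_1}\PP e_\alpha^\ast$. Its Problem~6.5 asks for a second statistic on trees that would lift the first and the last of these conjectures to all $t$.

Several other models for these symmetric functions have been found since. At $t=1$, Iraci and Romero \cite{IR} expanded $\Xi e_\alpha$ in the elementary basis, and \cite{BHIR} gives a formula in terms of doubly labelled Dyck paths. Caraceni and Iraci \cite{CI} used the latter to prove Conjecture~6.4 at $q=0$. The results of \cite{DIIP} express $\Theta_{e_\alpha}e_1$ through Negu\c{t} operators. Haglund and Tewari \cite{HT} showed that the $\Theta_{p_k}$ become derivations at $t=1$, and deduced an LLT expansion of $\Theta_{e_\alpha}\Ht_{(a)}|_{t=1}$; they point out that it does not recover the tree formula. For general $t$, the formula for $\Theta_{e_k}\Theta_{e_l}\nabla e_d$ conjectured in \cite{II} was proved in \cite{BGLQZ}, so $\Theta_{e_\alpha}e_1$ is monomial positive when $\alpha$ has at most two parts. To our knowledge, the three conjectures and the problem have remained open.

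In this paper we settle all four. Our main result (Theorem~\ref{thm:main}) is a tree formula for
\[ \left.\Theta_f e_1\right|_{t=1}\qquad\text{and}\qquad\left.\Theta_f\,\Xi g\right|_{t=1}, \]
where $f$ and $g$ are arbitrary products of elementary and complete symmetric functions. It contains the three conjectures (Corollary~\ref{cor:conj}), and it also covers $\Theta_{e_\alpha}\nabla e_n$ and $\Theta_{e_\alpha}\Delta_{e_k}e_n$ (Corollary~\ref{cor:delta}).

The problem has a negative answer. The coefficient of $x_1^4x_2^4x_3^4$ in $\Xi e_{(4,4,4)}|_{t=0}$ is $-q+O(q^2)$ (Theorem~\ref{thm:examples}). For infinitely many $\alpha$ with three parts, the ``Hilbert series'' of $\Theta_{e_\alpha}e_1$ has a negative constant term, and for infinitely many $n$ the function $\Theta_{e_{1^n}}e_1$ is not monomial positive (Theorem~\ref{thm:negative}). We also obtain a counterexample to the Schur positivity conjecture \cite[Conjecture~10.5]{DIV}.

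Our proof of the tree formula does not use the results on quivers that enter \cite{DILRV}. We write both sides as the same ratio of two $q$-series. On the algebraic side we use a limit computed in \cite{IR,HT}. On the combinatorial side we use the $\kappa$-inversions of Gessel \cite{G95}, and a functional equation of a kind that goes back to \cite{MR} and appears for noncommutative Hilbert schemes in \cite{R,ER}. The negative results come from an exact formula at $q=t=0$.

Sections~2 and~3 fix the algebraic and the combinatorial notation. In Section~4 we enumerate coloured trees. In Section~5 we compute the Theta operators at $t=1$ and prove the main theorem. Section~6 deals with $t=0$ and the negative results, and Section~7 lists some remaining questions.

\section{Symmetric functions}

We follow the notation of \cite{DILRV}, and refer to \cite{Mac,Hag} for background. Let $\Lambda$ be the algebra of symmetric functions in $X=x_1+x_2+\cdots$ over $\Q(q,t)$, with Hall scalar product $\langle\,,\rangle$ and modified Macdonald basis $\{\Ht_\mu\}$. The Schur coefficients of $\Ht_\mu$ are polynomials in $q,t$. We set $M\coloneqq(1-q)(1-t)$ and $f^\ast\coloneqq f[X/M]$, and we write $[u^k]$ for the extraction of a coefficient. With $a,l,a',l'$ the arm, leg, co-arm and co-leg of a cell, let
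\[ B_\mu\coloneqq\sum_{c\in\mu}q^{a'}t^{l'},\qquad \Pi_\mu\coloneqq\prod_{c\in\mu/(1)}(1-q^{a'}t^{l'}),\qquad w_\mu\coloneqq\prod_{c\in\mu}(q^a-t^{l+1})(t^l-q^{a+1}). \]

\begin{definition}
The operators $\PP$ and $\Delta_f$ multiply $\Ht_\mu$ by $\Pi_\mu$ and $f[B_\mu]$ respectively, and $\nabla=\Delta_{e_n}$ in degree $n$. For $f,G\in\Lambda$, where $G$ has no constant term, we set
\[ \Theta_fG\coloneqq\PP\left(f^\ast\cdot\PP^{-1}G\right),\qquad \Xi f\coloneqq M\Delta_{e_1}\PP f^\ast . \]
\end{definition}

Note that $\Theta_f\Theta_g=\Theta_{fg}$ and $\Theta_fe_1=\PP(f^\ast e_1)$.

We need two identities from \cite{GHT}. The first is the Cauchy identity
\begin{equation}\label{eq:cauchy}
\E[Y]\coloneqq\sum_{n\geq0}e_n\left[\frac{XY}{M}\right]=\sum_\mu\frac{\Ht_\mu[X]\Ht_\mu[Y]}{w_\mu},
\end{equation}
where $Y$ is a second alphabet, on which our operators do not act. Clearly $\E[Y+Y']=\E[Y]\E[Y']$. The second is
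\begin{equation}\label{eq:D0}
(1-M\Delta_{e_1})G=[u^0]\;G\left[X+\frac Mu\right]\sum_{k\geq0}(-u)^ke_k[X].
\end{equation}

Finally, let $\h_n\coloneqq(q;q)_nh_n[X/(1-q)]$ and $\h_\mu\coloneqq\prod_i\h_{\mu_i}$. It is well known that $\Ht_\mu|_{t=1}=\h_\mu$. By MacMahon's formula for $q$-multinomial coefficients,
\begin{equation}\label{eq:macmahon}
\h_n=\sum_{v\in\N_+^n}q^{\#\{i<j\,\mid\,v_i<v_j\}}x_{v_1}\cdots x_{v_n}.
\end{equation}

Whenever we specialise $q$ or $t$, the absence of a pole is part of the claim. The notation $G|_{q=t=0}$ means that we first set $t=0$ and then $q=0$.

\section{Combinatorial definitions}

All our trees are finite and rooted, and they are taken up to isomorphisms that preserve the root and the data attached to the vertices. We write $r$ for the root and $p(v)$ for the parent of $v\neq r$. A vertex is not a descendant of itself.

\begin{definition}
A \emph{profile} is a sequence $\f=(f_1,\dots,f_L)$ of symbols $e_k$ or $h_k$, with $k\geq1$. Tier $b$ is an \emph{$e$-tier} or an \emph{$h$-tier} according to the symbol $f_b$. Two pairs $(a,b)$ and $(a',b')$, each made of a label and a level, are \emph{compatible} if
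\[ (a-a')(b-b')>0,\qquad\text{or}\qquad b=b'\text{ and $b$ is an $h$-tier.} \]
\end{definition}

\begin{definition}\label{def:trees}
Let $0\leq j\leq L$. Consider a tree in which each vertex $v$ has a label $w(v)\in\N$ and a level $\lv(v)$, subject to the following conditions.
\begin{enumerate}
\item The root has level $j+\frac12$. The other vertices have positive labels and levels in $\{1,\dots,L\}$, and exactly $\deg f_b$ of them have level $b$.
\item The endpoints of each edge are compatible.
\item Two children of the same vertex differ in label or in level.
\end{enumerate}
Let $\RTT^j(\f)$ be the set of such trees with $w(r)>0$, and $\RTT_0^j(\f)$ the set of those with $w(r)=0$. We put $x^T\coloneqq\prod_vx_{w(v)}$, where $x_0=1$.
\end{definition}

\begin{definition}\label{def:inv}
An \emph{inversion} of $T$ is a pair $(u,v)$ of non-root vertices such that $v$ is a descendant of $u$, $v$ is compatible with $p(u)$, and either $w(v)<w(u)$, or $w(v)=w(u)$ and $\lv(v)>\lv(u)$. The number of inversions is $\inv(T)$.
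\end{definition}

For $\f=(e_{\alpha_1},e_{\alpha_2},\dots)$ and $j=0$, the root lies below all the tiers, and we recover the sets $\RTT(\alpha)$ and $\RTT_0(\alpha)$ of \cite{DILRV} with their inversion statistic.

\begin{example}\label{ex:small}
Let $\f=(e_2,e_1)$. There are three trees in $\RTT_0^0(\f)$ with $x^T=x_1^2x_2$. The first is the star with leaves $(1,1)$, $(2,1)$, $(1,2)$. The second is the path $r$, $(1,1)$, $(2,2)$, $(1,1)$. In the third, $r$ has children $(1,1)$ and $(2,2)$, and the latter has a child $(1,1)$. Only the third has an inversion, so the enumerator is $2+q$.
\end{example}

\section{Coloured trees and quivers}

\subsection{A ratio of $q$-series}

Let $C$ be a finite, totally ordered set of \emph{colours}, with a symmetric relation $\sim$. We allow $c\sim c$, and we put $N(c)\coloneqq\{c'\in C\mid c'\sim c\}$.

\begin{definition}
Let $S\subseteq C$. Given a tree in which each vertex $v\neq r$ has a colour $c(v)$, put $N(r)\coloneqq S$ and $N(v)\coloneqq N(c(v))$. We call it an \emph{$S$-tree} if $c(v)\in N(p(v))$ for all $v\neq r$, and children of the same vertex have distinct colours. An \emph{inversion} is a pair $(u,v)$ with $u\neq r$, $v$ a descendant of $u$, $c(v)\in N(p(u))$ and $c(v)<c(u)$. We set
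\[ \Phi_S\coloneqq\sum_{S\text{-trees }T}q^{\inv(T)}\prod_{v\neq r}z_{c(v)}. \]
\end{definition}

Let $\sigma_S$ be the substitution $z_c\mapsto qz_c$ for $c\in S$, and write $\sigma_c$ for $\sigma_{\{c\}}$. Define
\[ F_C\coloneqq\sum_{d\in\N^C}\frac{(-1)^{|d|}q^{\varepsilon(d)}}{\prod_c(q;q)_{d_c}}z^d,\qquad \varepsilon(d)\coloneqq\sum_{\substack{c<c'\\c\sim c'}}d_cd_{c'}+\sum_{c\sim c}\binom{d_c}2 . \]
Up to normalisation, this is the generating series of the symmetric quiver defined by $\sim$. Ratios of such series are known to count forests, through the cell decompositions of \cite{R,ER}. We need a version for the statistic $\inv$.

\begin{proposition}\label{prop:ratio}
For all $S\subseteq C$ we have $\Phi_S=\sigma_SF_C/F_C$. In particular, $\Phi_S$ does not depend on the order of the colours.
\end{proposition}

\begin{proof}
Put $S_{<c}\coloneqq\{c'\in S\mid c'<c\}$. The root of an $S$-tree has at most one child $u$ of each colour $c\in S$, and the subtree rooted at $u$ is an arbitrary $N(c)$-tree. The inversions of the whole tree are those of these subtrees, together with the pairs $(u,v)$ where $u$ is a child of the root and $v$ is a descendant of $u$ with colour in $S_{<c(u)}$. Hence
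\begin{equation}\label{eq:system}
\Phi_S=\prod_{c\in S}\left(1+z_c\,\sigma_{S_{<c}}\Phi_{N(c)}\right)\qquad\text{for all }S\subseteq C.
\end{equation}
By induction on the degree in $z$, this system has only one solution in formal power series.

Increasing $d_c$ by one increases $\varepsilon(d)$ by $\sum_{c'\in N(c)}d_{c'}$. Comparing coefficients, we get
\begin{equation}\label{eq:difference}
(\sigma_c-1)F_C=z_c\,\sigma_{N(c)}F_C .
\end{equation}
Let $\Psi_S\coloneqq\sigma_SF_C/F_C$. A telescoping product and \eqref{eq:difference} give
\[ \Psi_S=\prod_{c\in S}\sigma_{S_{<c}}\left(\frac{\sigma_cF_C}{F_C}\right)=\prod_{c\in S}\left(1+z_c\,\sigma_{S_{<c}}\Psi_{N(c)}\right), \]
because $\sigma_{S_{<c}}$ fixes $z_c$. So the $\Psi_S$ also solve \eqref{eq:system}.
\end{proof}

\subsection{The series of a profile}

Fix a profile $\f$ and a number $m$ of labels, so that $X=x_1+\dots+x_m$. We take $C=\{1,\dots,m\}\times\{1,\dots,L\}$, with compatibility as the relation $\sim$. We declare $(a,b)<(a',b')$ if $a<a'$, or if $a=a'$ and $b>b'$. With this order, the inversions of coloured trees are those of Definition~\ref{def:inv}.

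To tier $b$ we attach a variable $y_b$ and the alphabet $Y_b$ defined by
\[ p_k[Y_b]=\begin{cases}y_b^k&\text{for an $e$-tier,}\\(-1)^{k-1}y_b^k&\text{for an $h$-tier.}\end{cases} \]
Then $\E[Y_b]$ equals $\sum_ky_b^ke_k^\ast$ or $\sum_ky_b^kh_k^\ast$ respectively. For any alphabet $Y$, let
\[ F[Y]\coloneqq\sum_{n\geq0}(-1)^n\,\h_n[X]\,h_n\left[\frac Y{1-q}\right]=\sum_{n\geq0}(-1)^n\frac{\h_n[X]\h_n[Y]}{(q;q)_n}. \]

\begin{lemma}\label{lem:kernel}
The substitution $z_{(a,b)}=x_ay_b$ turns $F_C$ into $F[Y_1+\dots+Y_L]$.
\end{lemma}

\begin{proof}
Let $\beta\in\N^L$ and $n=|\beta|$, and let $\eta(\beta)$ be the sum of $\binom{\beta_b}2$ over the $h$-tiers $b$. Since $h_k[1/(1-q)]=1/(q;q)_k$ and $e_k[1/(1-q)]=q^{\binom k2}/(q;q)_k$, we have
\[ [y^\beta]\,F[Y_1+\dots+Y_L]=\frac{(-1)^nq^{\eta(\beta)}\,\h_n[X]}{\prod_b(q;q)_{\beta_b}}. \]
Cut each word in \eqref{eq:macmahon} into consecutive factors of lengths $\beta_1,\dots,\beta_L$, and let $d_{(a,b)}$ be the number of letters $a$ in the $b$-th factor. The pairs counted in \eqref{eq:macmahon} that meet two different factors number
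\[ \sum_{a<a',\ b<b'}d_{(a,b)}d_{(a',b')}=\varepsilon(d)-\eta(\beta). \]
For fixed $d$, summing over the rearrangements of the $b$-th factor contributes $(q;q)_{\beta_b}/\prod_a(q;q)_{d_{(a,b)}}$. So we obtain exactly the coefficient of $y^\beta$ in $F_C$.
\end{proof}

\section{An identity for Theta operators}

\subsection{The specialisation $t=1$}

For $k\geq1$, let $\delta_k\coloneqq k(1-q^k)\,\partial/\partial p_k[Y]$. This is a derivation, and
\begin{equation}\label{eq:delta}
\delta_k\,h_n\left[\frac Y{1-q}\right]=h_{n-k}\left[\frac Y{1-q}\right].
\end{equation}

\begin{lemma}\label{lem:limit}
For $k\geq1$ we have $\left.\PP\left(e_k\cdot\E[Y]\right)\right|_{t=1}=-\delta_kF[Y]/F[Y]$.
\end{lemma}

\begin{proof}
We have $e_k\cdot\E[Y]=[u^k]\,\E[Y+Mu]$, so \eqref{eq:cauchy} gives
\begin{equation}\label{eq:expand}
\PP\left(e_k\cdot\E[Y]\right)=\sum_{\mu\neq\varnothing}\frac{(1-t)\Pi_\mu}{w_\mu}\cdot\Ht_\mu[X]\cdot\frac{[u^k]\,\Ht_\mu[Y+Mu]}{1-t}.
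\end{equation}
The sum is finite in each degree. As $p_i[Y+Mu]=p_i[Y]+(1-q^i)(1-t^i)u^i$, Taylor's formula shows that the last factor tends to $\delta_k\h_\mu[Y]$ when $t\to1$.

The limit of the first factor is computed in \cite{IR} and \cite[Section~3]{HT}; we recall the argument. Let $\ell=\ell(\mu)$, and let $m_i$ be the multiplicity of $i$ in $\mu$. In $(1-t)\Pi_\mu$, the factors vanishing at $t=1$ have leading term $(1-t)^\ell(\ell-1)!$, and the others tend to $\prod_j(q;q)_{\mu_j-1}$. In $w_\mu$, the vanishing factors come from the cells of arm $0$ and have leading term $(1-t)^\ell\prod_im_i!$. The others tend to $\prod_j(-1)^{\mu_j-1}(q;q)_{\mu_j-1}(q;q)_{\mu_j}$. Hence \eqref{eq:expand} tends to
\[ \delta_k\sum_{\mu\neq\varnothing}\frac{(-1)^\ell(\ell-1)!}{\prod_im_i!}\prod_{j=1}^\ell\frac{(-1)^{\mu_j}\h_{\mu_j}[X]\h_{\mu_j}[Y]}{(q;q)_{\mu_j}}=-\delta_k\log F[Y].\qedhere \]
\end{proof}

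\begin{proposition}\label{prop:identity}
For any two alphabets $Y'$ and $Y''$,
\[ \left.\PP\left(\E[Y']\cdot M\Delta_{e_1}\E[Y'']\right)\right|_{t=1}=\frac{F[Y'+qY'']}{F[Y'+Y'']}-1 . \]
\end{proposition}

\begin{proof}
Put $Y=Y'+Y''$. Replacing $X$ by $X+M/u$ multiplies $\E[Y'']$ by $\sum_ku^{-k}e_k[Y'']$. So \eqref{eq:D0} gives
\[ \E[Y']\cdot M\Delta_{e_1}\E[Y'']=\sum_{k\geq1}(-1)^{k-1}e_k[Y'']\,e_k[X]\,\E[Y]. \]
By Lemma~\ref{lem:limit}, the left side of the statement equals $\sum_{k\geq1}(-1)^ke_k[Y'']\,\delta_kF[Y]/F[Y]$. To conclude, use \eqref{eq:delta} and
\[ \sum_{k\geq0}(-1)^ke_k[Y'']\,h_{n-k}\left[\frac Y{1-q}\right]=h_n\left[\frac Y{1-q}-Y''\right]=h_n\left[\frac{Y'+qY''}{1-q}\right].\qedhere \]
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
For every profile $\f=(f_1,\dots,f_L)$ we have
\begin{align}
\left.\Theta_{f_1\cdots f_L}e_1\right|_{t=1}&=\sum_{T\in\RTT^j(\f)}q^{\inv(T)}x^T&&\text{for }0\leq j\leq L,\label{eq:main1}\\
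\left.\Theta_{f_1\cdots f_j}\,\Xi(f_{j+1}\cdots f_L)\right|_{t=1}&=\sum_{T\in\RTT_0^j(\f)}q^{\inv(T)}x^T&&\text{for }0\leq j<L.\label{eq:main2}
\end{align}
\end{theorem}

\begin{proof}
It suffices to work with $m$ labels, for arbitrary $m$. Let $\alpha_b=\deg f_b$ and $Y=Y_1+\dots+Y_L$. We substitute $z_{(a,b)}=x_ay_b$ after applying the operators $\sigma_S$.

We start with \eqref{eq:main2}. Let $Y'=Y_1+\dots+Y_j$ and $Y''=Y_{j+1}+\dots+Y_L$. A root with label $0$ is compatible exactly with the colours in $S=\{(a,b)\mid b>j\}$, so the right side of \eqref{eq:main2} is $[y^\alpha]\,\Phi_S$. The operator $\sigma_S$ multiplies $y_{j+1},\dots,y_L$ by $q$. By Proposition~\ref{prop:ratio} and Lemma~\ref{lem:kernel},
\[ \Phi_S=F[Y'+qY'']/F[Y]. \]
The left side of \eqref{eq:main2}, before specialising, is $[y^\alpha]\,\PP(\E[Y']\cdot M\Delta_{e_1}\E[Y''])$. The two sides agree by Proposition~\ref{prop:identity}.

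For \eqref{eq:main1}, let $S_a\subseteq C$ be the set of colours compatible with $c_a\coloneqq(a,j+\frac12)$. The right side is $[y^\alpha]\sum_ax_a\Phi_{S_a}$. Let $C'$ be obtained from $C$ by adding the colours $c_1,\dots,c_m$ as a new $e$-tier, with variable $y_0$. Then $N(c_a)=S_a$, and $F_{C'}$ specialises to $F[Y+y_0]$ by Lemma~\ref{lem:kernel}. We sum \eqref{eq:difference} for $C'$ over the colours $c_a$ and extract the coefficient of $y_0$. This gives
\[ \sum_ax_a\,\sigma_{S_a}F_C=(q-1)\,[y_0]\,F[Y+y_0]=(q-1)\frac{\partial F[Y]}{\partial p_1[Y]}=-\delta_1F[Y]. \]
Dividing by $F[Y]$ and using Proposition~\ref{prop:ratio} and Lemma~\ref{lem:limit}, we find
\[ \sum_ax_a\Phi_{S_a}=\left.\PP(e_1\cdot\E[Y])\right|_{t=1}. \]
Since $[y^\alpha]\,\PP(e_1\cdot\E[Y])=\Theta_{f_1\cdots f_L}e_1$, this proves \eqref{eq:main1}.
\end{proof}

In particular, the enumerator in \eqref{eq:main1} depends neither on the order of the tiers nor on the position of the root.

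\begin{corollary}\label{cor:conj}
Conjectures~6.1, 6.4 and~6.3 of \cite{DILRV} hold. That is, for every nonempty composition $\alpha$,
\[ \left.\Theta_{e_\alpha}e_1\right|_{t=1}=\sum_{T\in\RTT(\alpha)}q^{\inv(T)}x^T,\qquad\left.\Xi e_\alpha\right|_{t=1}=\sum_{T\in\RTT_0(\alpha)}q^{\inv(T)}x^T, \]
and for $1\leq j\leq n$,
\[ \left.\left\langle\Theta_{e_1}^{j-1}\Delta_{e_1}\Theta_{e_1}^{n-j}e_1,\,e_1^n\right\rangle\right|_{t=1}=\sum_Tq^{\inv(T)}, \]
where $T$ runs over the trees in $\RTT(1^n)$ that have labels $1,\dots,n+1$ and root label $j$.
\end{corollary}

\begin{proof}
The first two identities are Theorem~\ref{thm:main} for $e$-tiers, with the root below all the tiers.

For the third, take $C=\{1,\dots,n\}^2$ with $e$-tiers. For $S\subseteq C$, let $P_S$ be the sum over all permutations $\pi$ of the coefficient of $\prod_bz_{(\pi_b,b)}$ in $\Phi_S$. Since $\Delta_{e_1}\Theta_{e_1}^{n-j}e_1=\Xi(e_1^{n-j+1})$, \eqref{eq:main2} shows that the left side is $P_S$ for $S=\{(a,b)\mid b\geq j\}$. Subtracting $1$ from the labels greater than $j$, we see that the right side is $P_{S'}$ for $S'=\{(a,b)\mid a\geq j\}$. The map $(a,b)\mapsto(b,a)$ preserves compatibility and exchanges $S$ with $S'$. It changes the order of the colours, but this has no effect by Proposition~\ref{prop:ratio}.
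\end{proof}

\begin{corollary}\label{cor:delta}
Let $\alpha$ be a composition with $\ell$ parts, let $1\leq k\leq n$, and let $\f=(e_{\alpha_1},\dots,e_{\alpha_\ell},h_k,e_{n-k})$, with the last entry omitted if $k=n$. Then
\[ \left.\Theta_{e_\alpha}\Delta_{e_k}e_n\right|_{t=1}=\sum_{T\in\RTT_0^\ell(\f)}q^{\inv(T)}x^T . \]
For $k=n$, this is a formula for $\Theta_{e_\alpha}\nabla e_n|_{t=1}$.
\end{corollary}

\begin{proof}
By \eqref{eq:cauchy}, $g^\ast=\sum_\mu\langle\Ht_\mu,\omega g\rangle\Ht_\mu/w_\mu$. The classical identities $\langle\Ht_\mu,e_kh_{n-k}\rangle=e_k[B_\mu]$ and $e_n=\sum_{\mu\vdash n}MB_\mu\Pi_\mu\Ht_\mu/w_\mu$ (see \cite[Chapter~2]{Hag}) then give $\Xi(h_ke_{n-k})=\Delta_{e_k}e_n$. Now apply \eqref{eq:main2}.
\end{proof}

For instance, $\Xi e_{(2,1)}=\Delta_{e_1}e_3$ equals $(2+q)e_2e_1+(1+q+q^2)e_3$ at $t=1$, in agreement with Example~\ref{ex:small}.

\section{The $t$-statistic does not exist}

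Problem~6.5 of \cite{DILRV} asks for a statistic with values in $\N$ which, used as the exponent of $t$, would remove the specialisation from the first two identities of Corollary~\ref{cor:conj}. All the monomial coefficients of $\Theta_{e_\alpha}e_1$ and $\Xi e_\alpha$ would then lie in $\N[q,t]$. We show that this fails for both families.

\subsection{The specialisation $t=0$}

For $i\in\mathbb Z$, define
\[ D_iG\coloneqq[u^i]\;G\left[X+\frac1u\right]\sum_{k\geq0}(-u)^ke_k[X],\qquad D\coloneqq D_0=\sum_{k\geq0}(-1)^ke_kh_k^\perp . \]
Up to the substitution $X\mapsto-X$, these are Bernstein's operators \cite[I.5, Example~29]{Mac}. Thus
\begin{equation}\label{eq:bernstein}
D_{\gamma_1}\cdots D_{\gamma_k}1=s_\gamma[-X],\qquad\text{where }s_\gamma\coloneqq\det(h_{\gamma_i-i+j}).
\end{equation}

\begin{lemma}\label{lem:t0}
Let $f$ be homogeneous of positive degree, with coefficients in $\Q$. As power series in $q$,
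\[ \left.\Xi f\right|_{t=0}=f+q\sum_{k\geq2}(-1)^ke_kh_k^\perp f+O(q^2),\qquad\left.\Theta_fe_1\right|_{t=0}=\sum_{k\geq0}D^k(fe_1)+O(q). \]
\end{lemma}

\begin{proof}
No $w_\mu$ vanishes at $t=0$, and the kernel $e_n[XY/(1-q)]$ is nondegenerate. By \eqref{eq:cauchy}, the $\Ht_\mu|_{t=0}$ therefore form a basis over $\Q(q)$. So an operator that is diagonal in the Macdonald basis, with eigenvalues regular at $t=0$, can be specialised there. For $\mu\neq\varnothing$ and $t=0$ we have
\[ 1-MB_\mu=q^{\mu_1},\qquad\Pi_\mu=(q;q)_{\mu_1-1},\qquad MB_\mu\Pi_\mu=(q;q)_{\mu_1}. \]
Let $A\coloneqq(1-M\Delta_{e_1})|_{t=0}$. By \eqref{eq:D0}, its matrix in the Schur basis has entries in $\Q[q]$, and $A\equiv D$ modulo $q$. In each positive degree, $A$ is diagonalisable with eigenvalues $q^{\mu_1}$, so $A^k\to0$ in the $q$-adic topology. Euler's identity $\sum_ku^k/(q;q)_k=1/(u;q)_\infty$, applied to each eigenvalue, gives
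\[ \left.\PP\right|_{t=0}=(q;q)_\infty\sum_{k\geq0}\frac{A^k}{(q;q)_k},\qquad\left.M\Delta_{e_1}\PP\right|_{t=0}=(q;q)_\infty\sum_{k\geq0}\frac{q^kA^k}{(q;q)_k}. \]
The first operator is $\sum_kD^k$ modulo $q$, and the second is $1+q(D-1)$ modulo $q^2$. It remains to apply them, using $f^\ast|_{t=0}=f+q\,e_1h_1^\perp f+O(q^2)$.
\end{proof}

We write $(a\,|\,b)=(a_1,\dots,a_r\,|\,b_1,\dots,b_r)$ for a nonempty partition in Frobenius notation, and $a\pm1$ for the sequence $(a_i\pm1)_i$.

\begin{lemma}\label{lem:frobenius}
We have $Ds_{(a|b)}=(-1)^rs_{(a+1|b-1)}$ if $b_r>0$, and $Ds_{(a|b)}=0$ if $b_r=0$.
\end{lemma}

\begin{proof}
Let $\lambda=(b\,|\,a)$ be the conjugate partition. By \eqref{eq:bernstein}, $Ds_{(a|b)}=\omega s_{(0,\lambda)}$. Moving the first row of the determinant past the next $r$ rows, we get
\[ s_{(0,\lambda)}=(-1)^rs_{(\lambda_1-1,\dots,\lambda_r-1,r,\lambda_{r+1},\dots)}. \]
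If $\lambda_r=r$, two rows coincide. Otherwise the index is the partition $(b-1\,|\,a+1)$.
\end{proof}

\begin{theorem}\label{thm:examples}
We have
\begin{gather*}
[x_1^4x_2^4x_3^4]\left.\Xi e_{(4,4,4)}\right|_{t=0}=-q+O(q^2),\\
\left.\langle\Theta_{e_{(4,4,3)}}e_1,s_{(4,4,4)}\rangle\right|_{q=t=0}=\left.\langle\Theta_{s_{(3,3,3,2)}}e_1,s_{(4,4,4)}\rangle\right|_{q=t=0}=-1 .
\end{gather*}
\end{theorem}

\begin{proof}
From $e_4[X+u]=e_4+ue_3$ we get $h_k^\perp e_4^3=\binom3ke_4^{3-k}e_3^k$. So Lemma~\ref{lem:t0} gives
\[ \left.\Xi e_{(4,4,4)}\right|_{t=0}=e_4^3+q\left(3e_4e_3^2e_2-e_3^4\right)+O(q^2). \]
In three variables $e_4=0$ and $e_3=x_1x_2x_3$, which proves the first claim.

Next, $(4,4,4)=(3,2,1\,|\,2,1,0)$ and $(3,3,3,3)=(2,1,0\,|\,3,2,1)$. By Lemmas~\ref{lem:t0} and~\ref{lem:frobenius}, for $f$ of degree $11$,
\[ \left.\langle\Theta_fe_1,s_{(4,4,4)}\rangle\right|_{q=t=0}=\langle fe_1,s_{(4,4,4)}\rangle-\langle fe_1,s_{(3,3,3,3)}\rangle . \]
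For both choices of $f$, the Pieri rule shows that the first term is $0$ and the second is $1$.
\end{proof}

\begin{remark}
The case $n=1$ of \cite[Conjecture~10.5]{DIV} predicts that $\Theta_{s_\lambda}e_1$ is Schur positive, so that conjecture is false. Also, the super nabla operator satisfies $\nabla_\ast e_n=\sum_\lambda m_\lambda\otimes\Xi e_\lambda$ \cite[Proposition~5.9]{BHIR}, so $\nabla_\ast e_{12}$ is not monomial positive. The rectangle $(4,4,4)$ was suggested by the homology of chessboard complexes \cite{FH}, whose Euler characteristics resemble the alternating sum in Lemma~\ref{lem:t0}.
\end{remark}

\subsection{A formula at $q=t=0$}

A negative Schur coefficient does not rule out a monomial formula, so $\Theta_{e_\alpha}e_1$ requires more work. Let $K\coloneqq\sum_ne_n[XY]$. For a partition $\kappa$, let $\kappa^+\coloneqq(\kappa_1+1,\kappa_2,\kappa_3,\dots)$.

\begin{proposition}\label{prop:closed}
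\[ \sum_\lambda m_\lambda[Y]\left.\Theta_{e_\lambda}e_1\right|_{q=t=0}=K\sum_\kappa(-1)^{|\kappa|}s_{\kappa^+}[X]\,s_\kappa[Y]. \]
\end{proposition}

\begin{proof}
Since $K=\sum_\lambda e_\lambda[X]m_\lambda[Y]$ and $De_1=0$, Lemma~\ref{lem:t0} shows that the left side is $\sum_{k\geq0}D^k(e_1K)$. The definition of $D$ gives $D(KG)=K\sum_{i\geq0}e_i[Y]\,D_iG$. Iterating this and using \eqref{eq:bernstein}, we get
\[ D^kK=K\sum_{\gamma\in\N^k}e_\gamma[Y]\,s_\gamma[-X]=K\sum_{\ell(\lambda)\leq k}\det(e_{\lambda_i-i+j}[Y])\,s_\lambda[-X]=K\sum_{\eta_1\leq k}(-1)^{|\eta|}s_\eta[X]s_\eta[Y]. \]
In the second step we straightened the $s_\gamma$, as in Gessel's identity \cite{G90}, and in the third we put $\eta=\lambda'$.

Now apply $\partial/\partial p_1[Y]$. It commutes with $D$, sends $K$ to $e_1[X]K$, and removes a cell from $s_\eta[Y]$ in all possible ways. We find
\[ D^k(e_1K)=K\sum_{\kappa_1\leq k}(-1)^{|\kappa|}s_\kappa[Y]\Bigl(e_1s_\kappa[X]-\sum_\eta s_\eta[X]\Bigr), \]
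where $\eta$ runs over the partitions with $\eta_1\leq k$ obtained by adding a cell to $\kappa$. By the Pieri rule, the bracket is $0$ if $\kappa_1<k$, and it is $s_{\kappa^+}[X]$ if $\kappa_1=k$. Summing over $k$ completes the proof.
\end{proof}

\subsection{Three tiers}

We collect the constant terms of the Hilbert series for three tiers in the symmetric polynomial
\[ g_n(y_1,y_2,y_3)\coloneqq\sum_{\alpha\in\N^3,\ |\alpha|=n}y^\alpha\left.\langle\Theta_{e_\alpha}e_1,h_{1^{n+1}}\rangle\right|_{q=t=0}. \]
We will see that one of its Schur coefficients grows faster than monomial positivity would allow. Below, $\dim\lambda$ is the number of standard Young tableaux of shape $\lambda$.

\begin{lemma}\label{lem:dixon}
Let $m=2p+3$ with $p\geq0$, and let $c_p$ be the coefficient of $s_{(m,m,m)}$ in $g_{3m}$. Then $|c_p|^{1/(3m)}\to3\sqrt3$ as $p\to\infty$.
\end{lemma}

\begin{proof}
By the dual Cauchy identity, Lemma~\ref{lem:t0} and the Pieri rule,
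\[ c_p=\left.\langle\Theta_{s_{(3^m)}}e_1,h_{1^{3m+1}}\rangle\right|_{q=t=0}=\sum_{k\geq0}\left\langle D^k\left(s_{(4,3^{m-1})}+s_{(3^m,1)}\right),h_{1^{3m+1}}\right\rangle . \]
Writing $l=2p-k$, Lemma~\ref{lem:frobenius} turns this into
\[ c_p=\sum_{k=0}^{2p}(-1)^k\bigl(\dim(k+3,k+1,k\,|\,l+2,l+1,l)+\dim(k+2,k+1,k\,|\,l+3,l+1,l)\bigr). \]
In Frobenius notation, the hook length formula for a partition of $N$ reads
\[ \dim(a\,|\,b)=N!\;\frac{\prod_{i<j}(a_i-a_j)(b_i-b_j)}{\prod_ia_i!\,b_i!\;\prod_{i,j}(a_i+b_j+1)}. \]
For all the shapes above, $N=6p+10$, the numerator of the fraction is $12$, and the last product is
\[ Q=(2p+1)(2p+2)^2(2p+3)^2(2p+4)^2(2p+5)(2p+6). \]
Adding the two fractions for each $k$, we obtain
\[ c_p=\frac{12(2p+6)(6p+10)!}Q\sum_{k=0}^{2p}\frac{(-1)^k}{k!\,(k+1)!\,(k+3)!\;l!\,(l+1)!\,(l+3)!}. \]
Dixon's identity \cite[(5.29)]{GKP} states that $\sum_i(-1)^i\binom{a+b}{a+i}\binom{b+c}{b+i}\binom{c+a}{c+i}=\frac{(a+b+c)!}{a!\,b!\,c!}$. With $(a,b,c)=(p,p+1,p+3)$ and $k=p+i$, it yields
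\[ c_p=(-1)^p\,\frac{12(2p+6)(6p+10)!}Q\cdot\frac{(3p+4)!}{p!\,(p+1)!\,(p+3)!\,(2p+1)!\,(2p+3)!\,(2p+4)!}. \]
By Stirling's formula, $|c_p|^{1/p}\to6^6\cdot3^3/2^6=3^9$. As $3m=6p+9$, the claim follows.
\end{proof}

\begin{lemma}\label{lem:bound}
The series $\Gamma(\tau)\coloneqq\sum_{n\geq0}g_n(1,1,1)\,\tau^{n+1}/(n+1)!$ is entire, and $\Gamma(\tau)=O(\tau^5e^{9\tau/2})$ as $\tau\to+\infty$.
\end{lemma}

\begin{proof}
In Proposition~\ref{prop:closed}, take $Y$ to be three variables equal to $1$. Specialise $p_1[X]=\tau$, and $p_i[X]=0$ for $i>1$. Then $K$ becomes $e^{3\tau}$, and $s_\eta[X]$ becomes $\dim\eta\cdot\tau^{|\eta|}/|\eta|!$.

For $\eta=(a+b+i,b+i,i)$ with $a,b,i\geq0$, put $\rho_\eta=\rho_{ab}\coloneqq\frac12a(b+1)(a+b+1)$. By Weyl's dimension formula, $\rho_\eta=s_\kappa(1,1,1)$ if $\eta=\kappa^+$, and $\rho_\eta=0$ if $\eta$ is not of this form. Moreover $\rho_\eta\leq s_\eta(1,1,1)$, so that
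\begin{equation}\label{eq:tail}
\sum_{\eta\vdash j,\ \ell(\eta)\leq3}\rho_\eta\dim\eta\leq3^j .
\end{equation}
We thus have an absolutely convergent expansion
\[ \Gamma(\tau)=-e^{3\tau}\sum_{a,b\geq0}\rho_{ab}I_{ab}(\tau),\qquad I_{ab}(\tau)\coloneqq\sum_{\substack{\eta=(a+b+i,b+i,i)\\i\geq0}}\dim\eta\,\frac{(-\tau)^{|\eta|}}{|\eta|!}, \]
and $\Gamma$ is entire.

On $SU(3)$, the function $s_\eta$ is the irreducible character $\chi_{ab}$, whatever the value of $i$. Since $(\tr U)^j=\sum_{\eta\vdash j}\dim\eta\cdot s_\eta(U)$, the orthogonality of characters gives
\[ I_{ab}(\tau)=\int_{SU(3)}e^{-\tau\tr U}\,\overline{\chi_{ab}(U)}\,dU . \]
If $U$ has eigenvalues $u_1,u_2,u_3$, then $3+2\operatorname{Re}\tr U=|1+u_1+u_1u_2|^2\geq0$. By the Cauchy--Schwarz inequality, $|I_{ab}(\tau)|\leq e^{3\tau/2}$ for $\tau\geq0$. So the pairs with $a+2b\leq10\tau$ contribute $O(\tau^5e^{3\tau/2})$ to $\sum\rho_{ab}I_{ab}(\tau)$.

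The other pairs only involve partitions with $|\eta|>10\tau$. By \eqref{eq:tail}, their contribution is bounded in absolute value by
\[ \sum_{j>10\tau}\frac{(3\tau)^j}{j!}\leq\sum_{j\geq0}\left(\frac{3e}{10}\right)^j<\infty.\qedhere \]
\end{proof}

\begin{theorem}\label{thm:negative}
For infinitely many $n$, there is a composition $\alpha\vDash n$ with at most three parts such that
\[ \left.\langle\Theta_{e_\alpha}e_1,h_{1^{n+1}}\rangle\right|_{q=t=0}=\left.\langle\Theta_{e_{1^n}}e_1,h_{(\alpha,1)}\rangle\right|_{q=t=0}<0 . \]
In particular, neither $\Theta_{e_\alpha}e_1$ nor $\Theta_{e_{1^n}}e_1$ has all its monomial coefficients in $\N[q,t]$.
\end{theorem}

\begin{proof}
The equality holds for all $q,t$, as observed in the proof of \cite[Theorem~4.6]{DILRV}. Indeed, by \eqref{eq:cauchy}, both scalar products equal $M\sum_\mu\Pi_\mu\langle\Ht_\mu,h_{(\alpha,1)}\rangle\langle\Ht_\mu,h_{1^{n+1}}\rangle/w_\mu$.

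Suppose that $g_n$ has nonnegative monomial coefficients for all $n\geq n_0$. The terms of $\Gamma$ with $n<n_0$ form a polynomial, so Lemma~\ref{lem:bound} gives a constant $c$ such that
\[ 0\leq g_n(1,1,1)\frac{\tau^{n+1}}{(n+1)!}\leq c\,\tau^5e^{9\tau/2}\qquad\text{for }n\geq n_0\text{ and }\tau\geq1. \]
Choosing $\tau=2(n+1)/9$, we get $\limsup_ng_n(1,1,1)^{1/n}\leq9/2$.

On the other hand, a Schur coefficient of a symmetric polynomial in three variables is a signed sum of the coefficients of at most six distinct monomials. Hence $|c_p|\leq g_{6p+9}(1,1,1)$ for large $p$. This contradicts Lemma~\ref{lem:dixon}, because $3\sqrt3>9/2$.
\end{proof}

Theorems~\ref{thm:examples} and~\ref{thm:negative} show that neither identity of \cite[Problem~6.5]{DILRV} can hold for all $\alpha$, even with other objects or another $q$-statistic. By \cite{BGLQZ}, the compositions in Theorem~\ref{thm:negative} have exactly three parts, so the number of tiers there is optimal.

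\section{Open problems}

Our proof of Theorem~\ref{thm:negative} does not exhibit a value of $n$, although Proposition~\ref{prop:closed} makes each case a finite computation.

\begin{problem}
Determine the compositions $\alpha$ for which $\Theta_{e_\alpha}e_1$ is monomial positive, and the least $n$ for which $\Theta_{e_{1^n}}e_1$ is not.
\end{problem}

Theorem~\ref{thm:main} shows that tiered trees have the same enumerators as the Dyck paths of \cite{BHIR} and, in the case of $\Theta_{e_\alpha}e_1$, as the coloured plane trees of \cite{HT}. Our argument is not bijective.

\begin{problem}
Find weight-preserving bijections between these families, extending the one given in \cite{CI} for $q=0$.
\end{problem}

Finally, our counterexamples do not affect the question of \cite{DILRV} on parallelogram polyominoes, which involves only two Theta operators. Nor do they contradict the conjecture of \cite{IR} on $e$-positivity after the substitution $q=1+u$.

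\begin{thebibliography}{DILRV}

\bibitem[BGLQZ]{BGLQZ} H. Bai, F. Gu, Z. Lin, D. Qiu and M. Zhang, \emph{A proof of the Theta conjecture}, arXiv:2611.12451.

\bibitem[BHIR]{BHIR} F. Bergeron, J. Haglund, A. Iraci and M. Romero, \emph{The super nabla operator}, arXiv:2303.00560.

\bibitem[CI]{CI} A. Caraceni and A. Iraci, \emph{A proof of the symmetric Theta conjecture when $q=0$}, arXiv:2407.02368.

\bibitem[DGGS]{DGGS} W. Dugan, S. Glennon, P. E. Gunnells and E. Steingr\'imsson, \emph{Tiered trees, weights, and $q$-Eulerian numbers}, J. Combin. Theory Ser. A \textbf{164} (2019), 24--49.

\bibitem[DIIP]{DIIP} M. D'Adderio, G. Interdonato, A. Iraci and R. Pagaria, \emph{Leaving the Hall: explicit formulas for Negu\c{t} operators}, arXiv:2608.14836.

\bibitem[DILRV]{DILRV} M. D'Adderio, A. Iraci, Y. Le Borgne, M. Romero and A. Vanden Wyngaerd, \emph{Tiered trees and Theta operators}, arXiv preprint, February 2022.

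\bibitem[DIV]{DIV} M. D'Adderio, A. Iraci and A. Vanden Wyngaerd, \emph{Theta operators, refined Delta conjectures, and coinvariants}, Adv. Math. \textbf{376} (2021). Numbering as in arXiv:1906.02623.

\bibitem[ER]{ER} J. Engel and M. Reineke, \emph{Smooth models of quiver moduli}, Math. Z. \textbf{262} (2009).

\bibitem[FH]{FH} J. Friedman and P. Hanlon, \emph{On the Betti numbers of chessboard complexes}, J. Algebraic Combin. \textbf{8} (1998).

\bibitem[Ge90]{G90} I. M. Gessel, \emph{Symmetric functions and P-recursiveness}, J. Combin. Theory Ser. A \textbf{53} (1990).

\bibitem[Ge95]{G95} I. M. Gessel, \emph{Enumerative applications of a decomposition for graphs and digraphs}, Discrete Math. \textbf{139} (1995).

\bibitem[GHT]{GHT} A. M. Garsia, M. Haiman and G. Tesler, \emph{Explicit plethystic formulas for Macdonald $q,t$-Kostka coefficients}, S\'em. Lothar. Combin. \textbf{42} (1999).

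\bibitem[GKP]{GKP} R. L. Graham, D. E. Knuth and O. Patashnik, \emph{Concrete Mathematics}, 2nd ed., Addison-Wesley, 1994.

\bibitem[GLR]{GLR} P. E. Gunnells, E. Letellier and F. Rodriguez Villegas, \emph{Torus orbits on homogeneous varieties and Kac polynomials of quivers}, Math. Z. \textbf{290} (2018).

\bibitem[Ha]{Hag} J. Haglund, \emph{The $q,t$-Catalan numbers and the space of diagonal harmonics}, University Lecture Series 41, Amer. Math. Soc., 2008.

\bibitem[HT]{HT} J. Haglund and V. Tewari, \emph{Theta operators at $t=1$, Macdonald cumulants, and LLT positivity}, arXiv:2609.29957.

\bibitem[II]{II} G. Interdonato and A. Iraci, \emph{The Theta conjecture}, arXiv:2609.17744.

\bibitem[IR]{IR} A. Iraci and M. Romero, \emph{Delta and Theta operator expansions}, arXiv:2203.10342.

\bibitem[Ma]{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

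\bibitem[MR]{MR} C. L. Mallows and J. Riordan, \emph{The inversion enumerator for labeled trees}, Bull. Amer. Math. Soc. \textbf{74} (1968).

\bibitem[Re]{R} M. Reineke, \emph{Cohomology of noncommutative Hilbert schemes}, Algebr. Represent. Theory \textbf{8} (2005).

\end{thebibliography}

\end{document}
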